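\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\M}{\mathfrak M}
\newcommand{\E}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Cyc}{\operatorname{Cyc}}
\newcommand{\tS}{\widetilde S}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\numberwithin{equation}{section}

\begin{document}

\title[Vanishing harmonic moments and matroids]
{On polytopal measures with vanishing harmonic moments and arbitrary nodes}
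\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{potential theory, harmonic moments, polygonal measures, matroids}
\subjclass[2020]{Primary 44A60; Secondary 31B20, 05B35}

\begin{abstract}
For a finite spanning set $S\subset\bR^d$, consider the linear combinations of
uniform measures on simplices with vertices in $S$ whose harmonic moments all
vanish. Pasechnik and Shapiro found the dimension of this space for planar sets
without collinear triples, and expected that in general it depends only on the
matroid of $S$. We confirm this by an explicit formula valid for every planar set.

We also settle the question in all dimensions: the matroid always determines the
answer if and only if $d\le3$. For every $d$ we give a formula in terms of the
Tutte polynomial, provided that each hyperplane contains less than half of $S$.
The constant $1/2$ is sharp.
\end{abstract}

\maketitle

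\section{Introduction and main results}

A compactly supported signed measure in $\bR^d$, $d\ge2$, has zero Newtonian
(for $d=2$, logarithmic) potential near $\infty$ exactly when it annihilates all
harmonic polynomials. Such measures are responsible for non-uniqueness in the
inverse problem of potential theory. Convex domains of unit density are
determined by their exterior potentials \cite{Nov}, but non-convex polygons are
not \cite{BS}. This led Pasechnik and Shapiro \cite{PS} to the planar case of
the following notion.

\begin{definition}
Let $S\subset\bR^d$ be a set of $N$ points which is \emph{spanning}, i.e.\ not
contained in a hyperplane. Denote by $\M(S)$ the real linear span of the Lebesgue
measures of $d$-simplices with vertices in $S$, and by $\M_{null}(S)$ the subspace
of measures annihilating all harmonic polynomials. For $d=2$, denote by
$\M^\bC_{null}(S)$ the space of $\mu\in\bC\otimes\M(S)$ with $\int z^jd\mu=0$ for
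all $j\ge0$.
\end{definition}

The main theorem of \cite{PS} says that $\dim\M_{null}(S)=\binom{N-3}2$ if $d=2$
and no three points of $S$ are collinear. Under the same assumption
$\dim_\bC\M^\bC_{null}(S)=\binom{N-2}2$. The first open problem of \cite{PS} is
the case $d=2$ of the next question, and a positive answer is suggested there.
The \emph{matroid} of $S$ is the list of its affinely independent subsets.

\begin{problem}\label{prob}
Find $\dim\M_{null}(S)$ for an arbitrary spanning set $S$. Is it determined by
the matroid of $S$?
\end{problem}

Our first result solves Problem~\ref{prob} in the plane. We write $n_X$ for the
number of points of $S$ in a subspace $X$. A \emph{complete quadrilateral} is the
set of six intersection points of four lines in general position.

\begin{theorem}\label{th:plane}
For every spanning set $S\subset\bR^2$ of $N$ points,
\begin{align*}
\dim\M_{null}(S)&=\binom{N-3}2-\sum_\ell\binom{n_\ell-1}2+\epsilon(S),\\
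\dim_\bC\M^\bC_{null}(S)&=\binom{N-2}2-\sum_\ell\binom{n_\ell-1}2,
\end{align*}
where $\ell$ runs over the lines spanned by $S$, and
\begin{itemize}
\item $\epsilon(S)=N-3$ if $N-1$ points of $S$ are collinear;
\item $\epsilon(S)=1$ if $S$ is a complete quadrilateral, or if $S$ lies on two
lines which meet at a point of $S$ and contain at least three points each;
\item $\epsilon(S)=0$ in all other cases.
\end{itemize}
\end{theorem}

\begin{example}
The grid $\{0,1,2\}^2$ has eight three-point lines, so the real dimension is
$15-8=7$.
\end{example}

The formula with $\epsilon=0$ has an analogue in every dimension. Let $T_S(x,y)$
be the Tutte polynomial of the matroid of $S$, and write
$T_S(x,0)=\sum_{i\ge1}b_ix^i$.

\begin{theorem}\label{th:half}
Let $d\ge2$. If every hyperplane contains fewer than $N/2$ points of
$S\subset\bR^d$, then
$$\dim\M_{null}(S)=b_1-b_2.$$
For each $d\ge2$ this formula fails for some $S$ having at most $N/2$ points on
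every hyperplane.
\end{theorem}

Our main result answers the second part of Problem~\ref{prob} for all $d$.

\begin{theorem}\label{th:main}
For $d=2$ and $d=3$, the dimension of $\M_{null}(S)$ depends only on the matroid
of the spanning set $S\subset\bR^d$. For every $d\ge4$ there are two spanning sets
of $2d+1$ points in $\bR^d$ with the same oriented matroid, for which this
dimension equals $1$ and $0$ respectively.
\end{theorem}

All proofs go through an interpolation problem. Identify $x\in\bR^d$ with the
vector $(1,x)$ of $V=\bR^{d+1}$, and regard it as the linear form
$u_0+\langle u,x\rangle$ in the polynomial ring $\Sym V=\bR[u_0,u]$. A \emph{flat}
is a subspace $X\ne0,V$ spanned by points of $S$. Let $I_X$ be the ideal generated
by $X$, and set
$$J_j(S)=\bigl\{P\in\Sym^{N-d-1-j}V:\ P\in I_X^{\,n_X-\dim X}
\text{ for all flats }X\bigr\}.$$
Thus $P$ has to vanish to order $n_X-\dim X$ along $X^\perp$.

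\begin{proposition}\label{pr:model}
For every spanning $S$ we have $\M_{null}(S)\cong J_2(S)$. For $d=2$ we also have
$\M^\bC_{null}(S)\cong\bC\otimes J_1(S)$.
\end{proposition}

In particular the dimension is a projective invariant of $S$, and it equals
$\binom{N-3}d$ for sets in general position.

\begin{remark}
The transform behind Proposition~\ref{pr:model} is taken from \cite{GPSS}.
Spaces spanned by products of linear forms, such as $J_j$ with $j\le0$, are well
understood, and Lemma~\ref{lm:prod} below is a standard deletion--contraction
argument, cf.\ \cite{AP}. For the related power ideals, matroid invariance fails
in a certain range of parameters \cite{AP2}; a cohomological approach to them is
developed in \cite{CL}. Our planar cocycles are the motions of Whiteley's
$C^1_2$-cofactor matrix \cite{Wh}. Complexes similar to ours, with exterior
instead of symmetric powers, are studied in \cite{ET}. The use of fractional
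weights in the proof of Theorem~\ref{th:half} follows \cite{EV}. The idea of
hiding six points of a conic from the matroid goes back to Ziegler \cite{Zi}.
\end{remark}

\section{Proofs}

The space $J_j(S)$ makes sense for any spanning set of pairwise non-proportional
vectors, and we use projective language for such sets. For $e\in S$, let $S/e$ be
the image of $S\setminus e$ in $V/e$, with repeated points discarded. If $d\ge2$
and $S\setminus e$ is spanning, there is an exact sequence
\begin{equation}\label{eq:dc}
0\longrightarrow J_j(S\setminus e)\longrightarrow J_j(S)\longrightarrow J_j(S/e).
\end{equation}
The first map multiplies by $e$. The second reduces modulo $e$ and divides by the
product of the discarded vectors; the conditions at the lines through $e$ make
this division possible. If $S\setminus e$ is not spanning, then $J_j(S)=0$ for
$j\ge1$, since the order required at its span exceeds the degree.

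\begin{lemma}\label{lm:prod}
For $j\ge0$, the space $J_{-j}(S)$ is spanned by the forms
$Q\prod_{v\notin B}v$, where $Q\in\Sym^jV$ and $B\subset S$ is a basis of $V$. Its
dimension is $\sum_ib_i\binom{j+i-1}{i-1}$.
\end{lemma}

\begin{proof}
These forms belong to $J_{-j}(S)$. Both claims are clear when $N=d+1$, and follow
from Lagrange interpolation when $d=1$. Otherwise use \eqref{eq:dc} and
induction. The forms with $e\in B$ map onto a spanning set of $J_{-j}(S/e)$, and
the remaining ones span the kernel. So the dimension obeys the same recursion as
$T_S(x,0)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:model}]
Put $F_\mu=\int(u_0+\langle u,x\rangle)^{-d-1}d\mu(x)$. For a simplex with vertex
set $B$ this is its volume divided by $\prod_{v\in B}v$, see \cite{GPSS}. Up to
non-zero factors, the coefficients of $F_\mu$ as a series in $1/u_0$ are the forms
$M_i(u)=\int\langle u,x\rangle^id\mu$, and these determine $\mu$. By
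Lemma~\ref{lm:prod}, the map $\mu\mapsto P=F_\mu\prod_{v\in S}v$ is an isomorphism
$\M(S)\to J_0(S)$.

For a form $p$ of degree $i$ we have $p(\partial)M_i=i!\int p\,d\mu$. The forms of
degree $i$ killed by all harmonic $p$ of that degree are the multiples of
$|u|^2=u_1^2+\dots+u_d^2$. Hence $\mu\in\M_{null}(S)$ if and only if $|u|^2$
divides $P$. Every $X^\perp$ contains a real point with $u\ne0$, so division by
$|u|^2$ preserves the order of vanishing along $X^\perp$. Thus $P\mapsto P/|u|^2$
gives an isomorphism onto $J_2(S)$. For $\M^\bC_{null}$, replace $|u|^2$ by
$u_2-\sqrt{-1}\,u_1$.
\end{proof}

We need a dual description for $d=2,3$. For $d=2$, a \emph{cocycle} is a family
$q_a\in\Sym^2(V/a)$, $a\in S$, such that $q_a=q_b$ modulo $a,b$. For $d=3$, it is
a family $\theta_{ab}=-\theta_{ba}\in\Sym^2(V/\langle a,b\rangle)$ such that
$$\theta_{ab}+\theta_{bc}+\theta_{ca}=0\quad\text{in }\Sym^2(V/\langle a,b,c\rangle)$$
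for all distinct $a,b,c\in S$, collinear or not. The families
$\theta_{ab}=q_a-q_b$ are called \emph{coboundaries}. Let $Z(S)$ be the space of
cocycles. For $X$ a flat or $X=V$, let $R_X$ be the span of the fractions
$1/\prod_{v\in I}v$, where $I\subset S$ is a basis of $X$. By
Lemma~\ref{lm:prod}, the matroid determines $\dim R_X$.

\begin{lemma}\label{lm:dual}
For $d=2,3$,
$$\dim J_2(S)=\sum_{\dim H=d}\dim R_H-3\sum_{\dim X=d-1}\dim R_X+\dim Z(S).$$
\end{lemma}

\begin{proof}
The sum of the $R_X$ over flats of a fixed dimension is direct. Indeed, non-zero
elements of $R_X$ have order $-\dim X$ along $X^\perp$, and elements of the other
summands have larger order.

Fix an equation $h\in V^*$ of each hyperplane flat $H$. Take $P\in J_2(S)$ and put
$F=P/\prod_{v\in S}v$. Then $\Sym^2V\cdot F\subset R_V$. Expanding $o\in V$ in a
basis shows that $oR_V\subset\bigoplus R_H$, with zero $H$-component if $o\in H$.
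Hence for a cubic $Q$ the $H$-component of $QF$ depends only on $Q(h)$, and
$$F=o^{-3}\sum_Hh(o)^3F_H\qquad(0\ne o\in V)$$
with unique $F_H\in R_H$. Conversely, if such a sum is independent of $o$, then it
comes from an element of $J_2(S)$; to check the condition at $X$, take
$o\notin X$.

Write the sum as $o^{-3}\sum_Ic_I\det(I,o)^3/\prod_{v\in I}v$, where $|I|=d$, and
differentiate with respect to $o$ in a direction $o'$. By Cramer's rule the
derivative vanishes if and only if
$$\sum_Ic_I\det(I,o)^2\sum_{v\in I}\pm
\frac{\det(I\setminus v,o,o')}{\prod_{w\in I\setminus v}w}=0,$$
with alternating signs. So $J_2(S)$ is the kernel of a map
$$\bigoplus_H R_H\longrightarrow\bigoplus_XR_X\otimes{\textstyle\bigwedge^2}X^\perp\otimes\Sym^2X^\perp.$$
For $d=3$, the elements $\det(a,b,\cdot,\cdot)/ab$ are antisymmetric in $a,b$,
additive along the line $X$, and span a space of dimension $n_X-1$. Therefore, for
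both values of $d$, the annihilator of the image is $Z(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:plane}]
Since $\sum\binom{n_\ell}2=\binom N2$, Lemma~\ref{lm:dual} gives the first formula
with $\epsilon=\dim Z(S)-6$. If $N-1$ points are collinear, then $J_2(S)=0$ and
$\epsilon=N-3$.

Otherwise $S$ contains four points in general position, forming a set $Q$. As
$J_2(Q)=0$, we have $\dim Z(Q)=6$, so $Z(Q)=\Sym^2V$. Thus $\epsilon$ is the
dimension of the space of cocycles vanishing on $Q$. Let $S_0\supset Q$ be the set
of points at which all of these vanish. A binary quadratic form with three zeros
is zero. Hence each $a\in S\setminus S_0$ is joined to $S_0$ by only two lines,
and is a diagonal point of $Q$.

If there is no such $a$, then $\epsilon=0$. If there is exactly one, then $S$ lies
on two lines through $a$ and $\epsilon=1$. Conversely, for any $S$ on two lines
through $a\in S$ there is a non-zero cocycle supported at $a$. If there are two or
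three such points, then $S_0=Q$. With two, $S$ is a complete quadrilateral; no
linear form vanishes at the four required points, so $J_2=0$ and $\epsilon=1$.
With three, a quadric in $J_2$ has three zeros on each line $v=0$, $v\in Q$. So
$J_2=0$, and as there are six three-point lines, $\epsilon=0$.

Counting conditions gives
\begin{equation}\label{eq:beta}
\dim J_1(S)\ge\binom{N-2}2-\sum_\ell\binom{n_\ell-1}2=\sum_\ell(n_\ell-1)-2N+3.
\end{equation}
Deleting $e$ lowers the right-hand side by $|S/e|-2=\dim J_1(S/e)$. By
\eqref{eq:dc} and induction from $N=3$, equality holds in \eqref{eq:beta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:half}]
Let $Y$ be obtained from $\bP^d_\bC$ by blowing up the subspaces $X^\perp$ in
order of increasing dimension \cite{DP}. The divisors $E_X$, one for each flat,
have simple normal crossings. If $G$ is the hyperplane class, then
$$K_Y=-(d+1)G+\sum(\dim X-1)E_X,\qquad NG\sim\sum n_XE_X.$$
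The space $\bC\otimes J_{-j}(S)$ consists of the sections of
$D_j=(N-d-1+j)G-\sum(n_X-\dim X)E_X$. With $\kappa=N/\max n_X>2$ we get
$$D_j\equiv K_Y+\sum\Bigl(1-\frac{\kappa n_X}N\Bigr)E_X+(\kappa+j)G.$$
The Kawamata--Viehweg theorem \cite[Theorem~9.1.18]{La} states that a divisor has
no higher cohomology if it is numerically the sum of $K_Y$, a simple normal
crossing divisor with coefficients in $[0,1)$, and a nef and big
$\mathbb Q$-divisor. Hence $\dim J_{-j}(S)=\chi(D_j)$ is a polynomial in $j$ for
$j\ge-2$. Lemma~\ref{lm:prod} identifies this polynomial, and its value at $-2$
is $b_1-b_2$.

For sharpness we use a M\"obius pair of simplices. Let $K$ be a generic
skew-symmetric matrix of size $d+1$. Let $S$ consist of a basis $e_0,\dots,e_d$
and the vectors $f_j=\sum_iK_{ij}e_i$. A minor $K_{I,I'}$ vanishes only if $I=I'$
has odd size. (For $I\ne I'$, keep only the entries along a path from
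$I\setminus I'$ through all of $I\cap I'$ to $I'\setminus I$, and along a matching
of the other indices. The minor becomes triangular.) So there are $2^d$ dependent
$(d+1)$-sets, and any two differ in at least two elements. It follows that they
are the only dependent flats, each with $N/2$ points, and that
$b_1-b_2=\binom{N-3}d-2^d$.

Since $\sum e_if_i=0$, the corresponding $2^d$ points of $\bP^d$ form the complete
intersection of the quadrics $e_if_i$, $1\le i\le d$. By the Cayley--Bacharach
theorem \cite{EGH}, a form of degree $d-1$ vanishing at all but one of them
vanishes at the last one. The degree of $J_2(S)$ is $d-1$, so
$\dim J_2(S)>b_1-b_2$.
\end{proof}

\begin{lemma}\label{lm:line}
Let $S=S_1\cup B$, where $S_1$ spans a hyperplane $H$, and $B$ consists of $n\ge2$
points outside $H$ on a line meeting $H$ at $w$. Then
$\dim J_2(S)=(n-2)\dim J_2(S_1\cup\{w\})$.
\end{lemma}

\begin{proof}
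For $n=2$ the order required at $H$ exceeds the degree. For $n\ge3$ and $e\in B$
we have $S/e=S_1\cup\{w\}$, and the last map in \eqref{eq:dc} is onto. Indeed, $P$
lifts to $w^{n-1}P$ if $w\in S_1$, and to $w^{n-2}P$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} for $d\ge4$]
Let $x_0,x,y,p,q$ be a basis of $\bR^5$. For $\sigma$ near $3$, let $S_\sigma$
consist of the nine vectors
$$\begin{array}{lll}
p+3x_0,&p+x,&p+3x,\\
q+\sigma x_0,&q+y,&q+\sigma y,\\
x+y-x_0,\quad&(\sigma-1)x+3y-3\sigma x_0,\quad&\sigma x+2y-3\sigma x_0.
\end{array}$$
In the $(x,y)$-plane $x_0=1$, the differences within the first two rows define the
lines of the grid $\{0,1,3\}\times\{0,1,\sigma\}$. The third row defines three
lines, none vertical or horizontal. The grid points on them are, respectively,
\begin{equation}\label{eq:six}
(0,1),\,(1,0);\qquad(0,\sigma),\,(3,1);\qquad(1,\sigma),\,(3,0).
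\end{equation}
At $\sigma=3$ these lines meet in $(-6,7)$, $(7,-6)$ and $(9/5,9/5)$, which lie on
no grid line. Hence for all $\sigma$ near $3$ the dependent flats are the
complements of the first row and of the second row, and six five-point hyperplanes
corresponding to \eqref{eq:six}. In a fixed affine chart the oriented matroid is
therefore constant.

The first two flats force a quadric in $J_2(S_\sigma)$ to be independent of $p$
and $q$. So $J_2(S_\sigma)$ is the space of conics through the points
\eqref{eq:six}. The conics through the four points on the axes are
$$\alpha\bigl(\sigma(x-1)(x-3)+3(y-1)(y-\sigma)-3\sigma\bigr)+\beta xy.$$
The other two points require $\beta=3\alpha$ and $\beta=\sigma\alpha$. Thus the
dimension is $1$ for $\sigma=3$ and $0$ otherwise. To pass from $d$ to $d+1$,
replace one point $w$ by three points on a line through $w$ in a new direction,
and apply Lemma~\ref{lm:line}.
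\end{proof}

The case $d=2$ of Theorem~\ref{th:main} follows from Theorem~\ref{th:plane}. From
now on $d=3$. We first describe cocycles in coordinates adapted to a line.

Fix a two-dimensional subspace $U\subset V$, and put $L=S\cap U$, $k=|L|$,
$T=S\setminus L$. Choose an affine chart $U\times\bR$ containing $T$, with $U$ the
line at infinity of the horizontal planes, and write $t=(\bar t,z_t)$.
\begin{itemize}
\item A \emph{level} is the set of points of $T$ at a given height.
\item A vector of $U$ is \emph{marked} if it is a multiple, possibly zero, of a
point of $L$. Otherwise it is \emph{free}.
\item An \emph{edge} is a pair of points in one level. We identify it with their
difference.
\item A \emph{triple} consists of points on three different levels. We write $[f]$
for the second divided difference of a function $f$ on it with respect to $z$.
The vector $D=[\bar t\,]$ is zero for a collinear triple, and is the horizontal
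direction of its plane otherwise. The triple is \emph{free} if $D$ is.
\end{itemize}

Let $k\ge3$. For $i=1,2$ the space $\Gamma_i=\bigoplus_{s\in L}\Sym^i(U/s)$
contains $\Sym^iU$. Put $\Omega=\Gamma_1/U$ and $\Omega_2=\Gamma_2/\Sym^2U$.
Multiplication $U\otimes\Omega\to\Omega_2$ is onto. For $D\in U$ set
$$K(D)=\{f\in\Gamma_1:Df\in DU\}/U.$$
Then $K(0)=\Omega$, and $K(D)=0$ for free $D$. For $s\in L$, the space $K(s)$ is
the image of the summand $U/s$, and is the kernel of $s:\Omega\to\Omega_2$. Any
$k-2$ of the lines $K(s)$ are independent. For $k=4$ the multiplication is a
perfect pairing of two planes, so there is an isomorphism $\Psi_4:U\to\Omega$,
unique up to a factor, with $e\Psi_4(e)=0$ for all $e$.

\begin{lemma}\label{lm:frame}
Let $k\ge3$. Assume either that $S$ is not covered by two planes, or that there
are exactly two levels and neither is collinear. Up to a summand depending only on
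$N$ and $k$, the dimension of $Z(S)$ equals that of the space of
$\omega:T\to\Omega$ satisfying:
\begin{itemize}
\item[(A)] $[\omega]\in K(D)$ for every triple;
\item[(A$'$)] if there are two levels, then
$e(\omega_{b'}-\omega_b)+e'(\omega_{a'}-\omega_a)=0$ for all edges $e=aa'$ and
$e'=bb'$ in different levels;
\item[(B)] for every free edge $tt'$ there is an affine map
$\phi:U\times\bR\to\Omega$ which agrees with $\omega$ outside the level of $t$ and
has $\phi(t)=\omega_{t'}$, $\phi(t')=\omega_t$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\zeta$ be the vertical vector, so that $V/t=U\oplus\bR\zeta$. Subtracting a
coboundary, we arrange that $\theta_{ss'}=0$ on $L$ and that
$(\theta_{ts})_{s\in L}=\zeta f_t+g_t$ with $f_t\in\Gamma_1$, $g_t\in\Gamma_2$.
This lowers the dimension by $3(k-1)+|T|$. Let $\omega_t$ be the class of $f_t$.

If $z_t\ne z_{t'}$, then $V/\langle t,t'\rangle=U$, and the conditions for
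$t,t',s$ read
$$\theta_{tt'}=\frac{(\bar t'-\bar t)(f_{t'}-f_t)}{z_{t'}-z_t}+g_t-g_{t'}\in\Sym^2U.$$
The sum of these expressions around a triple is a non-zero multiple of $D[f]$. It
has to lie in $DU$, which is (A). Suitable $g_t$ exist if and only if the first
terms sum to zero in $\Omega_2$ around every cycle of the complete multipartite
graph formed by the levels. With three or more levels, cycles are generated by
triples, so this follows from (A). With two levels it is (A$'$). Given $\omega$,
the choice of $f$ and $g$ involves $5|T|+k-3$ parameters.

For an edge $tt'$ parallel to $s\in L$ we must put
$\theta_{tt'}=\theta_{ts}-\theta_{t's}$, and no new conditions arise. Let $tt'$ be
a free edge, with $t=(0,0)$ and $t'=(e,0)$. The conditions for $t,t',s$ say that
$\theta_{tt'}=\zeta\alpha+\beta$ with $\alpha\in U/e$, $\beta\in\Sym^2(U/e)$. For
$r$ outside the level, the condition for $t,t',r$ is
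$$e(f_r-f_{t'})+\bar r(f_{t'}-f_t)+z_r(g_t-g_{t'})\equiv-\bar r\alpha+z_r\beta\pmod{eU}.$$
If $k=3$, multiplication by $e$ identifies $\Omega$ with $\Gamma_2/eU$. So
$\alpha,\beta$ exist exactly when $\omega_r-\omega_{t'}$ is given by a linear
function of $r$ whose value at $(e,0)$ is $\omega_t-\omega_{t'}$. This is (B). If
$k>3$, the left-hand side lies in $\Sym^2U$, so the condition can be tested on any
three points of $L$, and we again obtain (B).

The points $r$ do not lie in one plane through $tt'$. Hence $\alpha,\beta$ are
unique, and $\theta$ is additive along horizontal lines. The conditions for three
non-collinear points of a level hold because no $\zeta^2$ occurs.
\end{proof}

We call such $\omega$ \emph{solutions}. Affine functions of $z$ are \emph{trivial}
solutions. Cocycles restrict to subsets, so a solution also induces one for every
subset of $L$ with at least three points. We will often use the elementary fact
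that a non-collinear planar set determining only three directions is a triangle.

One more piece of notation is needed when $L=\{s_1,s_2,s_3\}$. Consider a segment
$[-a,a]\subset U$ with $a$ free, and call $\bR a$ its \emph{axis}. Let $\xi_i$ be
the linear form with $\xi_i(s_i)=0$ and $\xi_i(a)=1$. Then $\sum m_i\xi_i=0$, where
all $m_i\ne0$ and $\sum m_i=0$. We call $m=(m_1:m_2:m_3)$ the \emph{modulus}. Any
equality $m_i=m_j$ determines it. The points joined to both $a$ and $-a$ by marked
vectors are the six \emph{hexagon points} $\pm h_i$, with $\xi$-coordinates
$$h_1=\Bigl(\frac{m_3-m_2}{m_1},1,-1\Bigr),\quad
h_2=\Bigl(-1,\frac{m_1-m_3}{m_2},1\Bigr),\quad
h_3=\Bigl(1,-1,\frac{m_2-m_1}{m_3}\Bigr).$$
The form $\rho=(\xi_1-\xi_2)/2m_3$ has $\rho(a)=0$ and $\rho(h_i)=1/m_i$. For
$\{i,j,l\}=\{1,2,3\}$, the vector $h_i+h_j$ is a non-zero multiple of $s_l$, the
vector $h_i-h_j$ is free, and $h_i$ is marked only if $m_j=m_l$. The points
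$h_1,h_2,h_3$ are not collinear, since $(m_2+m_3)^2\ne m_2m_3$.

\begin{proof}[Proof of Theorem~\ref{th:main} for $d=3$]
Let $S$ and $\tS$ have the same matroid. We show by induction on $N$ that
$\dim J_2(S)\le\dim J_2(\tS)$; by symmetry this suffices. By Lemmas~\ref{lm:dual}
and~\ref{lm:frame} we may compare cocycles or solutions instead. A property or a
number is called \emph{visible} if the matroid determines it.

We may assume that every $S\setminus e$ is spanning. If some $J_2(S/e)$ vanishes,
which is visible by Theorem~\ref{th:plane}, we delete $e$ using \eqref{eq:dc}. So
we assume that
\begin{equation}\label{eq:red}
J_2(S/e)\ne0\quad\text{for all }e\in S.
\end{equation}
In particular, no $S/e$ is a complete quadrilateral.

\head{Case 1: $S$ is covered by two planes.}
If the points outside some plane are collinear, then Lemma~\ref{lm:line} and
Theorem~\ref{th:plane} apply. Otherwise let $U$ be the intersection of the two
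planes. There are two non-collinear levels $A$ and $B$. For $s\in L$, each of them
meets at least three lines of direction $s$, by \eqref{eq:red} and
Lemma~\ref{lm:line}. So neither level is a triangle with a marked side.

\smallskip\noindent\emph{Subcase $k\ge3$.}
For any three points of $L$, each level has an edge parallel to none of them. By
(B), $\omega$ is affine on $A$ and on $B$. Let $\Phi_A,\Phi_B$ be the linear parts,
and put $\Psi=\Phi_A+\Phi_B$. Now (B) says that $\Psi$ kills all free edges, and
(A$'$) says that
$$e\Psi(e')=e\Phi_A(e')-e'\Phi_A(e)\qquad(e,e'\in U).$$
This is solvable for $\Phi_A$ exactly when $e\Psi(e)\equiv0$, and the number of
parameters depends only on $k$.

If $k\ge5$, then $\Psi(s)\in K(s)$ for all $s$ forces $\Psi=0$. If $k=4$, then
$\Psi\in\bR\Psi_4$, and $\Psi\ne0$ is allowed exactly when there are no free edges.
If $k=3$, then $\Omega_2=0$ and both levels have free edges. In that case $\Psi$
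has one parameter if all free edges are parallel, and none otherwise. All these
alternatives are visible.

\smallskip\noindent\emph{Subcase $k=2$.}
Subtracting a coboundary, we make $\theta$ vanish on all pairs meeting
$L=\{s_1,s_2\}$. This lowers the dimension by $3+5|T|$. Then
$\theta_{ab}=c_{ab}s_1s_2$ for $a\in A$, $b\in B$. As in Lemma~\ref{lm:frame}, the
remaining conditions come from free edges $e=aa'$ and $e'=bb'$. They say that, as
functions of $b$ and of $a$ respectively,
$$c_{a'b}-c_{ab}=\lambda_e\det(e,\bar b)+\mathrm{const},\qquad
c_{ab'}-c_{ab}=\lambda_{e'}\det(\bar a,e')+\mathrm{const}.$$
The matrices $c$ with all $\lambda=0$ form a space of visible dimension.

Comparing double differences gives $\lambda_e=\lambda_{e'}$ whenever
$e\nparallel e'$. Each level has at least two free directions. Hence $\lambda$ is
constant, unless both levels have the same two free directions and no others; then
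$\lambda$ is constant on each direction. All these $\lambda$ occur: take
$c_{ab}=\det(\bar a,\bar b)$, or in the second situation the two terms of this
determinant in a basis of free directions. The alternative is visible.

\smallskip\noindent\emph{Subcase $k\le1$.}
Here we work with $J_2$ itself. Write $a=x+\bar a$ and $b=y+\bar b$, where $x,y$
span a complement of $U$. The conditions at the two planes say that
$\deg_xP\le|A|-3$ and $\deg_yP\le|B|-3$.

Let $\E_A$ be the vector bundle on $\bP^1=\operatorname{Proj}\Sym U$ for which the
sections of $\E_A(j)$ are the forms $P\in(\Sym U)[x]$ of degree $|A|-3+j$, with
$\deg_xP\le|A|-3$, satisfying the conditions at the lines of $A\cup L$. Expand
$P/\prod_Aa=\sum f_a/a$, where the $f_a$ are rational of degree $j-2$ and do not
involve $x$. The conditions become the following: $\sum f_a=\sum f_a\bar a=0$; the
$f_a$ have at most simple poles, at the free directions of $A$; and the residues
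sum to zero along each line of that direction.

For a line $\ell$ of free direction spanned by $A$, let $C_\ell$ be the space of
functions on $A\cap\ell$ with zero sum, and put $C_A=\bigoplus C_\ell$. The
description above gives
\begin{equation}\label{eq:chi}
\chi(\E_A(j))=\dim C_A+(|A|-2)(j-1)-1.
\end{equation}
Define $\E_B$ and $C_B$ in the same way. We claim that $J_2(S)$ is the kernel of
the residue map
\begin{equation}\label{eq:res}
H^0(\E_A\otimes\E_B(k))\longrightarrow\bigoplus_{\ell\parallel\ell'}C_\ell\otimes C_{\ell'}.
\end{equation}

Fix a direction, with local parameter $\tau$ on $\bP^1$. A line of this direction
with $n$ points of $A$ corresponds to a value of $x$. Consider the Taylor
coefficients of orders $i\le n-2$ at these values. There are at most $|A|-2$ of
them, so by Hermite interpolation they extend to coordinates on polynomials in $x$
of degree at most $|A|-3$. The bundle $\E_A$ is defined by their divisibility by
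$\tau^{n-2-i}$, or by $\tau^{n-1-i}$ for a marked direction. The plane through this
line and a parallel line with $n'$ points of $B$ requires the coefficient of order
$(i,i')$ to be divisible by $\tau^{n+n'-3-i-i'}$, respectively by
$\tau^{n+n'-2-i-i'}$. For a marked direction, or if $i\ge n-1$ or $i'\ge n'-1$,
this already holds in $\E_A\otimes\E_B$. Otherwise it asks for exactly one more
power of $\tau$. This proves the claim.

Let $s$ be the point of $L$, or a generic vector of $U$ if $k=0$. Choose direction
vectors $v_\ell$ with $\det(s,v_\ell)=1$, and put
$\lambda_A(c)=\sum_{\ell,a}c_\ell(a)\det(s,\bar a)$ for $c\in C_A$. For $j=0,1$ a
section has the form $f_a=s^{j-1}\sum_\ell c_\ell(a)/v_\ell$. Consequently
$$H^0(\E_A(1))=\ker\lambda_A,\qquad
H^0(\E_A)=\Cyc_A:=\Bigl\{c:\sum_\ell c_\ell(a)=0\text{ for all }a\Bigr\}.$$
The free edges connect $A$, so $\dim\Cyc_A=\chi(\E_A)$. Hence $\E_A$ is a sum of
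line bundles of degrees $\ge-1$. If $k=0$, then $H^0(\E_A(-1))=J_1(A)$, and
\eqref{eq:chi} together with the equality in \eqref{eq:beta} shows that all degrees
are $\ge0$. In both cases $\E_A\otimes\E_B(k)$ has no $H^1$, so the source of
\eqref{eq:res} has visible dimension.

If $k=0$, the source is spanned by $\Cyc_A\otimes\Cyc_B$, and the rank of
\eqref{eq:res} is visible. If $k=1$, it is spanned by
$\Cyc_A\otimes\ker\lambda_B$ and $\ker\lambda_A\otimes\Cyc_B$. The annihilator of
the image then consists of the bilinear forms $\Theta$ on $C_A\times C_B$,
supported on parallel pairs, for which
$$\Theta(\gamma,\cdot)=\phi(\gamma)\lambda_B,\qquad
\Theta(\cdot,\gamma')=\psi(\gamma')\lambda_A
\qquad(\gamma\in\Cyc_A,\ \gamma'\in\Cyc_B)$$
with some functionals $\phi,\psi$. Those with $\phi=\psi=0$ form a space of visible
dimension.

In each level the free edges form a complete multipartite graph with at least three
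parts. So both cycle spaces are non-zero and are spanned by boundaries of
non-degenerate triangles. Suppose that $\phi(\gamma)\ne0$ for a triangle $\gamma$.
Then every free direction $v$ of $B$ is that of a side $\gamma_v$, and for every
triangle $\gamma'$,
$$\phi(\gamma)\lambda_B(\gamma'_v)=\Theta(\gamma_v,\gamma'_v)=\psi(\gamma')\lambda_A(\gamma_v).$$
So $\psi\ne0$, both levels have the same three free directions and no others, and
$(\phi,\psi)$ is unique up to a factor. Conversely, in this visible situation let
$\sum\kappa_vv=0$ be the relation among the three directions. Then
$\Theta(c,c')=\sum_v\kappa_v^{-1}\lambda_A(c_v)\lambda_B(c'_v)$ is such a form with
$\phi\ne0$. This finishes Case~1.

\smallskip
In the remaining cases $S$ is not covered by two planes.

\head{Case 2: no three points are collinear.}
Each plane $H$ with $n\ge4$ points prescribes the $(n-4)$-jet of $P$ at one point.
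It suffices to prove that all these conditions are independent on forms of degree
$N-6$. Suppose that there is a dependence, and call the planes occurring in it
\emph{active}.

Let $n\ge5$ and $t\in S\setminus H$. The forms $Q\prod_{v\notin H,\,v\ne t}v$ with
$\deg Q=n-5$ satisfy the conditions at all other planes. They span all jets at $H$.
Indeed, one $t_0$ gives all $(n-5)$-jets, and the linear parts of the functions
$t_0/t$ span the cotangent space, because $S\setminus H$ is not planar. So active
planes have four points. Testing the dependence on products of $N-6$ points of $S$,
we see that
\begin{equation}\label{eq:sixset}
\text{a six-element set containing one active plane contains another.}
\end{equation}

Suppose that some plane $H$ has at least five points. By \eqref{eq:sixset} there is
an active plane $cc'xy$ with $c,c'\in H$. For three further points
$c_1,c_2,c_3\in H$, both $c_1c_2xy$ and $c_1c_3xy$ must be active. This is absurd,
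as they share three points. So all planes have at most four points. For $N\ge9$ the
conditions are then independent by Theorem~\ref{th:half}, and for $N\le7$ two planes
cover $S$. Hence $N=8$.

Call the complements of active planes \emph{blocks}. Two blocks share one or two
points. By \eqref{eq:sixset}, no pair of points lies in exactly one block. Suppose
that some pair lies in three blocks $ef12$, $ef34$, $ef56$. Up to relabelling, the
pairs $12$, $34$, $56$ then force the blocks $1235$, $1346$, $2456$. The pairs $e1$
and $f1$ now force $e145$ and $f145$, a contradiction.

So each pair lies in two blocks or in none. The blocks through a point, if any, are
then the vertices of a simple cubic graph with at most seven edges. Thus there are
four of them, and they pairwise share two points. Consequently there are exactly
$1+6$ blocks, and they cover seven points. The projection from the eighth point is
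a Fano configuration, which does not exist over $\bR$.

\smallskip
In Cases~3 and~4, let $L$ have the smallest size $k$ among the lines with at least
three points. There are at least three levels, and the complement in $T$ of any
level is not planar.

\head{Case 3: there is a free edge.}
Place its level $A$ in the plane $z=0$, identified with $U$, so that the edge is
$[-a,a]$. Put $R=T\setminus A$. A \emph{hit} is a point where a line through two
points of $R$ meets $U$. The set $\cH$ of hits is not collinear. Put
$\cP=A\cup\cH$.

By (B), after subtracting a trivial solution we have $\omega_r=\Phi(\bar r)$ on
$R$, for a unique linear $\Phi:U\to\Omega$. Put $\eta=\omega+\Phi$ on $A$, and let
$\rho$ be a non-zero linear form killing $a$. The conditions of
Lemma~\ref{lm:frame} become:
\begin{itemize}
\item[(a)] $\Phi(D)\in K(D)$ for every triple in $R$;
\item[(b)] $\Phi(x+p)-\eta(x)\in K(x-p)$ for $x\in A$, $p\in\cH$, and also for
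free edges $xp$ of $A$;
\item[(c)] for every free edge $bb'$ of $R$ there is $c\in\Omega$ such that
$\eta=c\rho$ on $A$ and
$$\Phi(h+h')=c\rho(h)=c\rho(h')$$
whenever $h,h'$ are the hits of $rb,rb'$, with $r\in R$ outside the level of $b$.
\end{itemize}
To get (c), restrict the map $\phi$ of (B) to $U$. It equals $c\rho-\Phi$, and
$\phi(h)=\Phi(h')$, $\phi(h')=\Phi(h)$. Conversely, this restriction extends to
$\phi$ by the rule $\phi(b)=\omega_{b'}$. Note that $\eta(\pm a)=0$, and that
$c=0$ unless $bb'\parallel a$.

\smallskip\noindent\emph{Subcase $k\ge4$.}
We show that all solutions are trivial. First observe that
\begin{equation}\label{eq:twolines}
\cP\not\subset(a+\bR s)\cup(-a+\bR s)\qquad(s\in L).
\end{equation}
Otherwise $A\cup L$ gives three collinear points in $S/s$, and every line joining
two of the other points contains one of them. Then $S/s$ is a complete
quadrilateral.

Take a hit $h\notin\bR a$. By (b), $(h\mp a)\Phi(h\pm a)=0$, so
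$e\Phi(e')=e'\Phi(e)$ for all $e,e'\in U$. Multiplying (b) by $x-p$ gives
$x\Phi(x)-p\Phi(p)=(x-p)\eta(x)$ for all $x\in A$, $p\in\cH$. Taking $x=a$ shows
that $p\Phi(p)$ is constant on $\cH$. Hence $U\eta(x)=0$, so $\eta=0$, and
$p\Phi(p)$ is constant on $\cP$. It follows that (b) holds for marked edges as
well, so
$$\Phi(p\pm a)\in K(p\mp a)\quad\text{for all }p\in\cP.$$

If $\Phi$ has rank one, its image is some $K(s)$, and symmetry gives $\Phi(s)=0$.
This contradicts \eqref{eq:twolines}.

Let $\Phi$ have rank two. For $p\in\cP\setminus\{\pm a\}$, the vectors $p-a$ and
$p+a$ are parallel to distinct $s,s'\in L$ with $\Phi(s)\in K(s')$ and
$\Phi(s')\in K(s)$. Each of $s,s'$ determines the other. By \eqref{eq:twolines} two
such pairs occur. Hence $k=4$, and $\Phi(D)\notin K(D)$ for all $D\ne0$.

By the choice of $L$, a marked edge lies on a line with three points of its level.
On the other hand, $p\Phi(p)$ takes each value at most twice on a line of marked
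direction. Projecting edges of $R$ to $\cH$, we conclude that there are no marked
edges at all. In particular $A=\{\pm a\}$. By (a) all triples in $R$ are collinear,
so $R$ consists of two levels $B$ and $C$. As two planes do not cover $S$, each of
them has an edge not parallel to $a$. For such an edge of $B$, (c) gives $h+h'=0$
for every $r\in C$. This cannot hold for two different $r$. Thus $\Phi=0$.

\smallskip\noindent\emph{Subcase $k=3$.}
Now $\Omega=\bR$, and we use the hexagon notation for $[-a,a]$. Call $p\in\cP$ a
\emph{neighbour} of $x\in A$ if $x-p$ is free. Being a neighbour, being a specified
hexagon point, and lying on the axis or on a line $\xi_i=\pm1$ are all visible.
Condition (b) says that $\Phi(x+p)=\eta(x)$ for all neighbours.

For $\Phi=0$, the function $\eta$ is supported on points without neighbours. If $R$
has a free edge, we need in addition $\eta=c\rho$, with $c=0$ unless all $h,h'$ in
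(c) lie on the axis. So these solutions form a space of visible dimension. It
remains to compare the spaces of \emph{admissible} $\Phi$, meaning those which occur
in solutions.

Take an admissible $\Phi\ne0$. A point of $\cP$ other than $\pm a$ and $\pm h_i$ is
a neighbour of $a$ or $-a$. Therefore, up to scaling and renumbering, $\Phi$ has one
of three types:
\begin{itemize}
\item[($\alpha$)] $\ker\Phi$ is neither marked nor the axis, and there are no such
further points;
\item[($\beta$)] $\Phi=\rho$, and the further points lie on the axis;
\item[($\gamma$)] $\Phi=\xi_1$, and the further points lie on the lines
$\xi_1=\pm1$.
\end{itemize}
If every $\Phi$ is admissible, we choose one of type ($\alpha$).

A free triple in $R$ gives three hits on a line of free direction $\ker\Phi$. Since
$h_1,h_2,h_3$ are not collinear, this line is the axis and the type is ($\beta$).
So (a) holds in $\tS$ for the corresponding form, and for every form in type
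($\alpha$).

Call the neighbour pairs $(x,p)$ and the pairs $(h,h')$ from (c) \emph{links}. A
link is \emph{null} if $\Phi$ kills the sum of its ends. This happens exactly when
the ends are $\pm a$, are opposite hexagon points, lie on the axis in type
($\beta$), or lie one on each of the lines $\xi_1=\pm1$ in type ($\gamma$). So null
links stay null in $\tS$.

If $x\in A$ is not a hexagon point, then $\eta(x)=0$ and all links at $x$ are null.
A non-null link $(h,h')$ has a hexagon point as an end, and is visibly parallel to
$a$. For a link $(x,p)$ with $x$ off the axis, call $\Phi(x+p)/\rho(x)$ its
\emph{slope}. What remains of (b) and (c) is a list of equalities between slopes.
Slopes depend only on $\Phi$, the modulus and visible data. So if $S$ and $\tS$ have
the same modulus, every admissible $\Phi$ stays admissible. We may therefore assume
that \emph{no equality $m_i=m_j$ is forced by the matroid}.

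\emph{Type $(\gamma)$.} The non-null links are $\pm(h_1,p)$ with $\xi_1(p)=-1$,
$\pm(h_1,p)$ with $\xi_1(p)=1$, $\pm(h_2,h_1)$ and $\pm(h_3,h_1)$. Links from (c)
may be taken to be of the first two kinds. The slopes are, respectively,
$$2m_3,\qquad-2m_2,\qquad2m_2m_3/m_1,\qquad-2m_2m_3/m_1.$$
The only possible coincidences are between the first and the third, if $m_1=m_2$,
and symmetrically between the second and the fourth.

Suppose that the former is required. Then $R$ has a free edge $bb'\parallel a$, and
we may assume $h_2\in A$, $h_1\in\cP$. If the link $\pm(h_1,p)$ comes from (c), then
$p=h_2$, and the matroid forces $m_1=m_2$. The same is true if $h_1\in A$, since the
edge $h_1h_2$ is parallel to $bb'$. If $-h_1\in A$, then $(-h_1,h_1)$ is a null
link, although the slope at $-h_1$ is $2m_3$. So all required equalities are
identities, and $\xi_1$ is admissible for $\tS$.

\emph{Types $(\alpha)$ and $(\beta)$.} All links from (c) are null, since a link
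$\pm(h_i,h_j)$ parallel to $a$ would force $m_i=m_j$. If $\eta=0$, all links are
null and we are done. Let $\eta\ne0$. Then all links from (c) lie on the axis.

We claim that the neighbours of a hexagon point of $A$, say of $h_3$, either all
lie on the axis or reduce to a single point. As $\Phi$ is constant on them, the only
alternative is that they are exactly $h_1$ and $h_2$. Suppose so. Then neither lies
in $A$, for otherwise $\Phi$ would be constant on $h_1,h_2,h_3$. Also
$-h_3\notin\cP$: it is not a neighbour of $h_3$, so its presence would force
$m_1=m_2$. A point of $\cP$ other than $\pm a,\pm h_i$ can occur only in type
($\beta$). There $m_1=m_2$, and such a point is the origin, since it is not a
neighbour of $h_3$.

Let the line $rr'$ have hit $h_1$, and let $t\in R$ be off this line. The plane
$rr't$ meets $U$ in a line containing a second hit. This line is not the axis, so
its direction is marked. Direction $s_1$ is excluded: the second hit would be either
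$-h_1$, forcing $m_2=m_3$, or the origin, giving $m_1=m_2=m_3$. So the line is
$\xi_2=1$ or $\xi_3=-1$. Likewise, if $tt'$ has hit $h_2$, then the planes $tt'r$
give the lines $\xi_3=1$ or $\xi_1=-1$. Hence $rr'$ and $tt'$ are skew. After
renaming, $rr't$ gives $\xi_2=1$ and $tt'r$ gives $\xi_1=-1$. Then $rt$ has hit
$-h_3$, a contradiction. The claim follows.

Thus (b) can be solved in $\tS$. It remains to consider (c), when $R$ has a free
edge and $\eta=c\rho$ with $c\ne0$. Two points $h_i,h_j$ cannot both lie in $A$,
since their edge would be parallel to the free edge of $R$ and would force
$m_i=m_j$. The same holds for $-h_i,-h_j$. Moreover, the opposite of a hexagon point
of $A$ is not in $\cP$, since it would give a null link or force the modulus.

So there is something to check only if $A$ has exactly two hexagon points, say $h_3$
and $-h_2$, and both have neighbours. These neighbours lie on the axis, or equal
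$h_1$ and $-h_1$ respectively. Neighbours on the axis occur only in type ($\beta$),
where they give slope $1$ and no other neighbour does. In that situation both slopes
are identically $1$. Otherwise the required equality is
\begin{equation}\label{eq:one}
m_3\Phi(h_3+h_1)=m_2\Phi(h_2+h_1).
\end{equation}
Here a point of $\cP\setminus\{\pm a\}$ on the axis would be joined to $h_3$ along
$s_3$ and to $-h_2$ along $s_2$, which forces $m_2=m_3$. So there is no such point,
and \eqref{eq:one} is the only condition on $\Phi$, both for $S$ and for $\tS$. It
is non-trivial, since the two vectors in it are parallel to $s_2$ and $s_3$. So both
admissible spaces are lines.

In all other situations, $\rho$ is admissible for $\tS$ in type ($\beta$), and every
form is admissible in type ($\alpha$). This finishes Case~3.

\head{Case 4: all edges are marked.}
Only condition (A) remains.

\smallskip\noindent\emph{Subcase $k\ge4$.}
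We show that a non-trivial solution can exist only if $k=4$ and no triple is free,
and that it is then unique up to scaling and trivial solutions. This suffices, since
$\omega_t=\Psi_4(\bar t)$ is then a non-trivial solution for $\tS$.

Suppose first that all levels are single points. Any three of the four values
$[\omega]$ on the faces of a non-degenerate tetrahedron in $T$ satisfy a linear
relation with non-zero coefficients. The faces have distinct horizontal directions.
So either all four values vanish, or none does, in which case $k=4$ and no face is
free. Any two non-degenerate tetrahedra are connected by a chain in which
consecutive ones share a face. Hence one value $[\omega]\in K(s)$ determines
$\omega$ up to a trivial solution, and the assertion follows.

Now let a level $A$ have several points. By the choice of $L$ and the
Sylvester--Gallai theorem, $A$ consists of at least three points on a line, which we
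take to be $\bR s_0\times\{0\}$ with $s_0\in L$. Apply (B) for $L\setminus s_0$ to
all pairs in $A$. Up to a trivial solution we get
$\omega_t\equiv\det(s_0,\bar t)\,v$ modulo $K(s_0)$, for some $v\in\Omega/K(s_0)$.

If $v\ne0$, then no triple is free. Also, three points of $A$ together with a
non-horizontal line $rr'$ skew to $A$ give three triples with distinct directions
$s\ne s_0$. The images of the three lines $K(s)$ contain $v$. So $k=4$, and
$\Omega/K(s_0)$ is a line.

If $v=0$, then $\omega$ takes values in $K(s_0)$. Join $r,r'\in T\setminus A$ if
they lie on different levels and on different planes through $A$. By (A), $\omega$
is constant on $A$, say zero, and $\omega_r/z_r=\omega_{r'}/z_{r'}$ for joined
points. This graph is disconnected only if $T\setminus A$ is covered by one level and
one plane through $A$, or if it occupies just two levels and two such planes. Then
two planes cover $S$, or $S/s_0$ is a complete quadrilateral. Both are excluded, so
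$\omega$ is trivial.

\smallskip\noindent\emph{Subcase $k=3$.}
Solutions are the real functions which are affine in $z$ on each free triple. Take a
generic one, and put $\hat t=(z_t,\omega_t)\in\bR^2$. For a line $\ell\subset\bR^2$,
let $T_\ell$ be the union of the free triples mapped into $\ell$. By genericity, the
solutions are exactly the functions affine in $z$ on each $T_\ell$.

Identify points of one level which lie in a common $T_\ell$, and call the resulting
equivalence classes \emph{vertices}. A non-empty $T_\ell$ with $n$ vertices imposes
$n-2$ equations on the values at the vertices. The same system with the heights of
$\tS$ produces solutions for $\tS$. So it suffices to show that it has at least as
many linear dependences.

Let $\cI$ be the set of vertices occurring in a generic dependence for $S$, and
assume $\cI\ne\emptyset$. Each line occurring in this dependence involves at least
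three vertices of $\cI$, and each vertex of $\cI$ is involved in at least two such
lines. The rank of the system is invariant under fractional linear changes of $z$.
So we are done if $\cI$ lies in three levels.

Take three vertices of $\cI$ on such a line $\ell$. The $i$-th one contains a point
$p_i\in T_\ell\cap T_{\ell_i}$ with $\ell_i\ne\ell$. Suppose that, for each $i$, the
image of $\cI$ lies in the union of $\ell$, $\ell_i$ and the vertical through
$\hat p_i$. Then $\ell_i$ carries two points of this image outside $\ell$. It
follows that $\ell_i\cap\ell_j$ lies on the vertical through $\hat p_l$ whenever
$\{i,j,l\}=\{1,2,3\}$. With the vertical point at infinity this is a Fano
configuration, which is impossible.

Hence there are free triples $pqx$ and $pry$, mapped to distinct lines $\ell$ and
$\ell'$, and a point $o$ in a vertex of $\cI$ with $z_o\ne z_p$ and
$\hat o\notin\ell\cup\ell'$. Pass to the projective coordinates
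$$\pi(t)=(X,Y)=\frac{\bar t-\bar p}{z_t-z_p},\qquad w_t=\frac1{z_t-z_p}.$$
We allow affine changes of $\pi$ and of $w$. Condition (A) and the absence of free
edges give two rules.
\begin{itemize}
\item[(i)] If $t,t'$ are outside the level of $p$ and $\hat p,\hat t,\hat t'$ are
not collinear, then $\pi(t)-\pi(t')$ is marked.
\item[(ii)] If $\hat t\notin\ell$, then $t$ lies on one of the three planes through
$qx$ and a point of $L$. The same holds for $\ell'$ and $ry$.
\end{itemize}

Let $t$ be outside the level of $p$. By (i), $\pi(t)$ is a hexagon point of
$[\pi(q),\pi(x)]$ if $\hat t\notin\ell$, and of $[\pi(r),\pi(y)]$ if
$\hat t\notin\ell'$. Normalize $w_q=0$ and $w_x=1$. By (ii), each $w_t$ is then a
rational function over $\mathbb Q$ of the modulus of the first segment, and the
matroid determines this function. So we are done if the matroid determines the
modulus up to Galois conjugation. Assume that it does not.

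Then no two opposite hexagon points in the image of $\pi$ have a marked difference.
Since $\pi(r)-\pi(y)$ is free, (i) gives, up to symmetry, $\pi(y)=h_1$, $\pi(r)=h_2$
and $\pi(o)=-h_3$. In suitable coordinates the marked directions are $(1,0)$,
$(0,1)$, $(1,-1)$, and
$$\pi(o)=(0,0),\quad\pi(q)=(1,0),\quad\pi(x)=(0,\tau),\quad\pi(r)=(0,1),\quad\pi(y)=(\tau,0).$$
Here $\tau\ne0,1$ is a rational coordinate for the modulus of either segment. By
(i), every point outside the level of $p$ lies over one of these five points. Points
over $\pi(q),\pi(x)$ are mapped to $\ell$, and points over $\pi(r),\pi(y)$ to
$\ell'$. So $q,x,r,y$ may be replaced by any points with the same projections.

For $w_q=0$ and $w_x=1$, the three planes through $qx$ are
\begin{equation}\label{eq:planes}
w=Y/\tau,\qquad w=1-X,\qquad w=(1-X-Y)/(1-\tau).
\end{equation}
The planes through $ry$ are obtained by exchanging $X$ with $Y$ and replacing $w$ by
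$(w-w_r)/(w_y-w_r)$. Thus $w_r\in\{1/\tau,1,0\}$ and $w_y\in\{0,1-\tau,1\}$, with
$w_r\ne w_y$. Apply (ii) to $q$ and $x$. The pairs $(w_r,w_y)=(0,1-\tau)$,
$(1/\tau,1)$, $(1/\tau,1-\tau)$ force $\tau=2$, $1/2$, $1$ respectively, so they are
excluded. For the other four pairs, apply (ii) to $o$ for both lines. Unless one of
the values $\tau=-1,2,1/2$ is forced, we find that after shifting to $w_o=0$ the
vector $(w_q,w_x,w_r,w_y)$ is proportional to one of
$$\begin{array}{llll}
\text{I}:&(1,0,1,0),\ (0,1,0,1);\qquad&\text{II}:&(1,0,0,1),\ (0,1,1,0);\\
\text{III}:&(1,\tau,1,\tau);&\text{IV}:&(0,\tau,1,0),\ (1,0,0,\tau).
\end{array}$$

In patterns I, III and IV the points $q,x,r,y$ span a plane $\Pi$ containing a point
of $L$. Let $p'$ be a point in the level of $p$ with $\hat p'\ne\hat p$. It is now a
point at infinity lying over a marked direction, with non-zero $w$-component, and
(ii) applies to it for both lines. Compare the linear parts of the planes
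\eqref{eq:planes} and of the planes through $ry$ on the three marked directions.
This shows that $p'\notin\Pi$ would force $\tau=-1$ or one of the irreducible
equations $\tau^2\pm\tau=1$. So $p'\in\Pi$.

The vertex of $o$ is $\{o\}$, and it lies on two lines. In every pattern, two of
$o,q,r$ share a level, and so do two of $o,x,y$. Hence each free triple containing
$o$ has the form $op't$, with $p'$ as above and $\pi(t)\ne0$. At least two different
points $p'$ must occur.

This excludes III: replacing $q,x,r,y$ one at a time shows that all such $t$ lie in
$\Pi$, as do $o$ and $p'$. It also excludes IV, say with $\Pi=\{w=Y\}$. There the
same replacement shows that all points over $\pi(q)$ and $\pi(y)$ are level with
$o$. So $t$ lies in the plane $X=0$ and $p'$ does not, which leaves only
$p'=(1:-1:-1)$.

Thus only I and II occur. Then $q,x,r,y$ are the only points with their projections,
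and they occupy two levels. Suppose that a vertex of $\cI$ contains a point $o'$
outside these two levels and that of $p$. Then $\pi(o')=0$, and $o'$ is alone in its
level. Moreover $\hat o'\in\ell\cup\ell'$, since otherwise $o'$ could serve as $o$.

In pattern II the triple $o'qr$ is free, so $\hat o'$ lies on the line
$\hat q\hat r$, a contradiction. In pattern I, rule (ii) gives $o'\in\Pi$. A free
triple containing $o'$ must leave $\Pi$, and it cannot contain $p$ or a second point
over the origin. So it contains a point $p'$ with $\hat p'=\hat p$. Then $o'$ belongs
to only one set $T_\ell$, again a contradiction. Hence $\cI$ lies in three levels,
and the proof is complete.
\end{proof}

\section{Open problems}

\noindent{\bf 1.}
For $d=3$, Theorem~\ref{th:main} gives no closed formula when some plane contains at
least half of $S$.

\begin{problem}
Express $\dim\M_{null}(S)-(b_1-b_2)$ explicitly in terms of the matroid of
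$S\subset\bR^3$.
\end{problem}

\noindent{\bf 2.}
By the proof of Proposition~\ref{pr:model}, the measures in $\M(S)$ which annihilate
all polynomial solutions of $\Delta^np=0$ form a space isomorphic to $J_{2n}(S)$.

\begin{problem}
For which pairs $(d,j)$ with $j\ge3$ is $\dim J_j(S)$ determined by the matroid
of~$S$?
\end{problem}

\end{document}
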